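\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Def}{Def}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hyperplane sections of K3 surfaces]{A short proof of the Arbarello--Bruno--Sernesi theorem on hyperplane sections of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbarello, Bruno and Sernesi proved that the Wahl map of a Brill--Noether--Petri curve of genus $g\ge 12$ fails to be surjective exactly when the curve lies on a polarized K3 surface or on a limit of such surfaces. We give a short proof. Wahl's extension theorem reduces the problem to a vanishing statement and a smoothing statement. We obtain the first by linear algebra on the curve. For the second we need no classification of surfaces or of elliptic singularities: a rank two bundle shows that the singular points of the extension have embedding dimension at most five, and a dimension count then produces the smoothing.
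\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $K$. One calls $C$ a Brill--Noether--Petri curve, or BNP curve, when the multiplication map
\[
H^0(L)\otimes H^0(KL^{-1})\longrightarrow H^0(K)
\]
is injective for all line bundles $L$. The general curve has this property \cite{Gie}, and so does the general hyperplane section of a general primitively polarized K3 surface \cite{Laz}. What tells them apart is the Wahl map
\[
\nu:\wedge^2H^0(K)\longrightarrow H^0(K^3),\qquad s\wedge t\longmapsto s\,dt-t\,ds .
\]
It is never surjective for a curve on a K3 surface \cite{W87,BM}, while it is surjective for a general curve of genus $g\ge12$ \cite{CHM,V92}. Voisin \cite{V92} and Wahl \cite{W97} proposed that this should characterize K3 sections among BNP curves. Arbarello, Bruno and Sernesi confirmed it in the following form.

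\begin{thm}[\cite{ABS}]\label{main}
The Wahl map of a BNP curve $C$ of genus $g\ge12$ is non-surjective if and only if $C$ lies on a polarized K3 surface or on a limit of such surfaces.
\end{thm}

The last condition means that the canonical model of $C$ is a hyperplane section of a surface in $\bP^g$ which is a flat limit of smooth K3 surfaces of degree $2g-2$. Limits cannot be left out \cite{ABFS,AB}.

The purpose of this paper is to give a short proof of Theorem \ref{main}. By an \emph{extension} of a canonical curve $C\subset\bP^{g-1}$ we mean an integral surface $X\subset\bP^g$, not a cone, with $X\cap\bP^{g-1}=C$ as schemes. Like the original proof, ours starts from a theorem of Wahl, of which Arbarello, Bruno and Lelli-Chiesa \cite{ABL} have recently given a short proof.

\begin{thm}[{\cite[Theorem 7.1]{W97}}]\label{wahl}
Let $C\subset\bP^{g-1}$ be a canonical curve with $g\ge8$ and $\Cliff(C)\ge3$, whose ideal sheaf satisfies
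\begin{equation}\label{van}
H^1(\bP^{g-1},\cI_C^2(k))=0\qquad\text{for all }k\ge3 .
\end{equation}
If $\nu$ is not surjective, then $C$ has an extension.
\end{thm}

Two statements remain to be proved. They correspond to the two parts of \cite{ABS}, and to the two parts of this paper.

\begin{thm}\label{vanishing}
A BNP curve of genus $g\ge12$ satisfies \eqref{van}.
\end{thm}

\begin{thm}\label{smoothing}
Every extension of a BNP curve of genus $g\ge12$ is a flat limit in $\bP^g$ of smooth K3 surfaces.
\end{thm}

We now describe the two arguments and their relation to earlier work. No result of \cite{ABS} is used in them.

\medskip
\centerline{Part 1}
\smallskip

In \cite{ABS} a pencil of degree $g-2$, supplied by a theorem of Voisin \cite{V88}, places $C$ on a rational surface inside a singular cubic scroll. The vanishing is then obtained from the geometry and the cohomology of these two varieties. We keep the pencil, and we keep the resulting filtration of the conormal bundle of $C$. The description of its middle quotient is an idea of \cite{ABS}, and Step 2 of Proposition \ref{filtration} is an algebraic form of their argument with singular quadrics. The simplification is that the filtration can be built on $C$ alone, its last quotient being identified by counting quadrics. The blow-ups, the regularity of the surface and the square of the ideal of the scroll all disappear.

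\medskip
\centerline{Part 2}
\smallskip

Here the route is different. The proof in \cite{ABS} goes through Epema's classification \cite{Epe} of surfaces with canonical sections. It treats ruled surfaces of genus $>1$, $1$ and $0$ and the plane separately, performs Cremona reductions, and ends with the smoothing theory of elliptic singularities. We replace all of this by two bounds, valid for any extension $X$ of $C$:
\begin{itemize}
\item the smooth locus of $X$ carries, up to scalars, at most one closed $1$-form, since two would put $C$ on a quadric of rank three;
\item every point of $X$ has embedding dimension at most five, since otherwise a Lazarsfeld--Mukai bundle would have two sections with zero wedge product, which leads to linear series that a BNP curve cannot have.
\end{itemize}
By the second bound the singularities are Pfaffian, so their deformations have only $A_n$ points outside codimension four. By the first, the passage from local to global deformations costs at most three equations. Theorem \ref{smoothing} follows.

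The tools are well known. The bundle is that of \cite{Laz}; decomposable tensors of sections are counted as in \cite{Muk,V92}, and line subsheaves are exploited as in \cite{DM}. The comparison of local and global deformations is in the tradition of \cite{BW}. It appears also in \cite{ABS} and, for singular K3 surfaces that are local complete intersections, in \cite{FM}.

\part{}

\section{The plane model}

Throughout the paper $C\subset\bP^{g-1}$ is a canonically embedded BNP curve of genus $g\ge12$. We put $V=H^0(K)$ and write $I_2\subset S^2V$ for the space of quadrics containing $C$. We use the following classical facts; see \cite[Chapters III--V]{ACGH} and, for irreducibility, \cite{FL}.

\begin{itemize}
\item[(P1)] Let $g-d+r>0$ and $\rho=g-(r+1)(g-d+r)$. The variety $W^r_d$ of line bundles of degree $d$ with $h^0>r$ is empty if $\rho<0$. Otherwise it has pure dimension $\rho$, and its class is a positive multiple of $\theta^{g-\rho}$. It is irreducible if $\rho>0$.
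\item[(P2)] If $h^0(L)\ge2$ then $H^0(KL^{-2})=0$. Indeed, a section $u$ would give the element $s\otimes tu-t\otimes su$ of the kernel of the Petri map. In particular $C$ lies on no quadric of rank $\le3$.
\item[(P3)] By (P1), $\Cliff(C)\ge g/2-1\ge5$. By the theorems of Noether and Petri, $C$ is projectively normal, its ideal is generated by $I_2$, and $\dim I_2=\binom{g-2}2$.
\end{itemize}

The next lemma is a special case of \cite[Proposition II.0]{V88}. For BNP curves it has a quick proof.

\begin{lemma}\label{plane}
There is a line bundle $A$ of degree $g-2$ such that, with $B=KA^{-1}$:
\begin{itemize}
\item[(i)] $|A|$ is a pencil and $|B|$ is a net, both without base points;
\item[(ii)] $h^0(B(-D))\le1$ for every effective divisor $D$ of degree $3$;
\item[(iii)] $|B|$ maps $C$ birationally onto a plane curve $\Gamma$ of degree $g$.
\end{itemize}
\end{lemma}

\begin{proof}
The varieties $W^1_{g-2}$, $W^1_{g-3}+C$ and $W^2_{g-1}+C$ have dimensions $g-6$, $g-7$ and $g-8$. So (i) holds for general $A\in W^1_{g-2}$. By Riemann--Roch, (i) implies
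\begin{equation}\label{Az}
h^0(A(z))=2\qquad\text{for all }z\in C .
\end{equation}

Suppose that (ii) fails whenever (i) holds. The map $(A,D)\mapsto B(-D)\in W^1_{g-3}$ then has a fibre of dimension $\ge2$. Thus there is a fixed line bundle $H=A(D)$, with $h^0(H)=4$, for which $D$ moves in a family of dimension $\ge 2$. Write $D=x+y+z$, in any order. By \eqref{Az}, $|H(-x-y)|$ is a pencil with base divisor exactly $z$. It follows that $|H|$ has no base points and that $x+y$ determines $D$. Hence a general divisor $x+y$ occurs in this way. But for general $x,y$ the pencil $|H(-x-y)|$ has no base point if $|H|$ is birational, by the trisecant lemma, and it has at least two base points otherwise. This contradiction gives (ii).

By (ii), if $|B|$ is not birational then it has degree two onto a smooth plane curve of degree $g/2$. The Hurwitz formula would give $2g-2\ge g(g/2-3)\ge3g$.
\end{proof}

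We fix such $A$ and $B$, and set
\[
W=H^0(B),\qquad \cM=\ker(W\otimes\cO_C\to B).
\]
Then $\wedge^2\cM=B^{-1}$ and $\cM^\vee=\cM\otimes B$. Since $\Gamma$ lies on no conic,
\begin{equation}\label{M}
H^0(\cM)=0,\qquad H^0(\cM\otimes B)=\ker\bigl(W\otimes W\to H^0(B^2)\bigr)=\wedge^2W .
\end{equation}

\section{A filtration of the conormal bundle}

Let $\cF=(\cI_C/\cI_C^2)(2)$, a subbundle of rank $g-2$ of $V\otimes K$. We denote products in $S^2V$ by a dot. A quadric $Q=\sum u_i\cdot v_i\in I_2$ defines the section $dQ$ of $\cF$ given by
\[
dQ(x)=\sum\bigl(u_i(x)v_i+v_i(x)u_i\bigr).
\]
These sections generate $\cF$. As no quadric is singular along $C$, we may regard $I_2$ as a subspace of $H^0(\cF)$.

\begin{prop}\label{filtration}
There are subbundles $0=\cF_0\subset\cF_1\subset\cF_2\subset\cF_3=\cF$ and subspaces $J_1\subset J_2\subset J_3=I_2$, with $J_i\subset H^0(\cF_i)$, such that the quotients $\cF_i/\cF_{i-1}$ and the images of $J_i$ in their spaces of sections are
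\[
(\cM\otimes B,\ \wedge^2W),\qquad (A,\ H^0(A))^{\oplus(g-5)},\qquad (B^{g-6},\ S^{g-6}W).
\]
\end{prop}

\begin{proof}
When computing at a point $x\in C$ we trivialize $A$ and $B$ there, and we choose bases $a_0,a_1$ of $H^0(A)$ and $w_0,w_1,w_2$ of $W$ with
\[
a_0(x)=w_0(x)=1,\qquad a_1(x)=w_1(x)=w_2(x)=0 .
\]
The fibre of $\cM$ at $x$ is $W_x=\langle w_1,w_2\rangle$.

\smallskip
\emph{Step 1.} Let $J_1$ be spanned by the quadrics
\[
Q_{w\wedge w'}=(a_0w)\cdot(a_1w')-(a_0w')\cdot(a_1w),\qquad w,w'\in W .
\]
Up to a common scalar they do not depend on the basis of $H^0(A)$. We have
\[
dQ_{w\wedge w'}(x)=a_1\bigl(w(x)w'-w'(x)w\bigr).
\]
So $J_1$ generates a subbundle $\cF_1$ with fibre $a_1W_x$ at $x$, and
\[
\cF_1\cong(\wedge^2W\otimes\cO_C)/\wedge^2\cM\cong\cM\otimes B .
\]

\smallskip
\emph{Step 2.} Let $R$ be the kernel of $V\otimes W\to H^0(KB)$, so that $\dim R\ge3g-(2g-1)=g+1$. Let $R_0\subset R$ be spanned by the elements $aw\otimes w'-aw'\otimes w$ with $a\in H^0(A)$, so that $\dim R_0\le6$. For $r=\sum v_i\otimes w_i\in R$ and $a\in H^0(A)$ put
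\[
Q_{r,a}=\sum v_i\cdot(aw_i)\in I_2 .
\]
This quadric lies in $J_1$ if $r\in R_0$. The relation $\sum v_iw_i=0$ gives $v_0(x)=0$, and therefore
\[
dQ_{r,a}(x)=a\bigl(v_1(x)w_1+v_2(x)w_2\bigr)+a(x)v_0 .
\]
For $a=a_1$ this vector lies in $a_1W_x$. Hence the map $R\otimes H^0(A)\otimes\cO_C\to\cF/\cF_1$ factors through a map
\[
R\otimes A\longrightarrow\cF/\cF_1 .
\]

We claim that its kernel on the fibre at any point $x$ is $R_0$. Let $r$ be in this kernel, that is,
\begin{equation}\label{ker}
a_0\bigl(v_1(x)w_1+v_2(x)w_2\bigr)+v_0\in a_1W_x .
\end{equation}
Then $v_0\in H^0(A)w_1+H^0(A)w_2$, so after subtracting an element of $R_0$ we may assume $v_0=0$. The Petri map of $A$ being injective, \eqref{ker} now gives $v_1(x)=v_2(x)=0$. Consider the rational section $b=v_1/w_2=-v_2/w_1$ of $A$. Its poles are bounded by $D_x-x$, where $D_x$ is the divisor of common zeros of $w_1$ and $w_2$. By Lemma \ref{plane}(ii) we have $\deg(D_x-x)\le1$, so $b\in H^0(A)$ by \eqref{Az}. Thus $r=bw_2\otimes w_1-bw_1\otimes w_2\in R_0$, as claimed.

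Choose $R'\subset R$ of dimension $g-5$ with $R'\cap R_0=0$. Then $R'\otimes A$ is a subbundle of $\cF/\cF_1$. Let $\cF_2$ be its preimage, and let $J_2$ be spanned by $J_1$ and the $Q_{r,a}$ with $r\in R'$. The quotient $\cF/\cF_2$ is a line bundle, and by \eqref{M}
\begin{equation}\label{h0}
h^0(\cF_2)\le3+2(g-5)=2g-7 .
\end{equation}

\smallskip
\emph{Step 3.} Let $f\in S^gW$ be the equation of $\Gamma$. The direct image of $K$ on $\Gamma$ is a subsheaf of $\omega_\Gamma=\cO_\Gamma(g-3)$. So for $j\le2$ each $u\in H^0(KB^j)$ has a unique adjoint form $\hat u\in S^{g-3+j}W$, compatibly with multiplication by $W$. The forms $\hat v$, for $v\in V$, define a polynomial map $\psi:W^\vee\to V^\vee$ which induces the canonical map on $\Gamma$. For $Q\in I_2$ we can therefore write
\[
Q\circ\psi=f\,G_Q,\qquad G_Q\in S^{g-6}W .
\]
Since $Q_{r,a}\circ\psi=\hat a\sum\hat v_iw_i=0$, we have $G_Q=0$ for $Q\in J_2$. At a general point $x$ of $\Gamma$ the chain rule gives $dQ(x)\circ d\psi=G_Q(x)\,df$, so $G_Q(x)$ depends only on $dQ(x)$. It follows that $Q\mapsto G_Q$ induces a map of line bundles
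\[
\gamma:\cF/\cF_2\longrightarrow B^{g-6}.
\]

The rational map $\bP^2\dashrightarrow\bP^{g-1}$ given by $\psi$ has two-dimensional image, because its components include $\hat aw$ for all $w\in W$. As $I_2$ cuts out $C$, some $G_Q$ is non-zero. Having degree less than $g$, it does not vanish on $\Gamma$. So $\gamma$ is injective, and the kernel of $Q\mapsto G_Q$ lies in $H^0(\cF_2)$. By \eqref{h0} the image has dimension at least
\[
\binom{g-2}2-(2g-7)=\binom{g-4}2=\dim S^{g-6}W .
\]
Hence $I_2\to S^{g-6}W$ is onto, and consequently $\gamma$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{vanishing}}

Since $C$ is projectively normal, it is enough to show that
\[
I_2\otimes H^0(K^m)\longrightarrow H^0(\cF\otimes K^m)
\]
is onto for $m=k-2\ge1$. This can be checked on the three quotients of Proposition \ref{filtration}.

Consider an exact sequence of bundles $0\to\mathcal R\to J\otimes\cO_C\to\mathcal Q\to0$ and a line bundle $G$. By Serre duality, the map
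\begin{equation}\label{mult}
J\otimes H^0(KG)\longrightarrow H^0(\mathcal Q\otimes KG)
\end{equation}
is onto if and only if $J^\vee\otimes H^0(G^{-1})\to H^0(\mathcal R^\vee\otimes G^{-1})$ is onto. We apply this with $(J,\mathcal Q,\mathcal R^\vee)$ equal to
\[
(\wedge^2W,\ \cM\otimes B,\ B),\qquad(H^0(A),\ A,\ A),\qquad(W,\ B,\ \cM\otimes B).
\]
In the first two cases we take $G=K^{m-1}$. In the third we take $G=K^{m-1}B^i$ with $i\ge0$.

In each case $J^\vee=H^0(\mathcal R^\vee)$, by \eqref{M} in the third, and this settles $G=\cO_C$. For all other $G$ we have $H^0(\mathcal R^\vee\otimes G^{-1})=0$. In the first two cases the degree is negative; in the third, $GB^{-1}$ is effective and $H^0(\cM)=0$. So \eqref{mult} is always onto. This deals with the first two quotients. Iterating the third case shows that $S^{g-6}W\otimes H^0(K^m)\to H^0(B^{g-6}K^m)$ is onto, which deals with the last one. \qed

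\begin{rem}
The proof uses only Lemma \ref{plane}, the theorems of Noether and Petri, and the injectivity of the Petri map of $A$. On any curve with $g\ge11$ and $\Cliff(C)\ge3$, a general $A$ in a component of $W^1_{g-2}$ satisfies Lemma \ref{plane} by \cite[Proposition II.0]{V88}. Its Petri map is injective, because $KA^{-2}$ has degree two and so is effective only for a two-dimensional family of $A$. Thus the argument gives \eqref{van} in the full generality of \cite[Theorem 1.3]{ABS}.
\end{rem}

\part{}

\section{One-forms on surfaces with canonical sections}

We begin with a standard fact.

\begin{lemma}\label{basic}
An integral surface $X\subset\bP^g$ having a smooth canonical curve as a hyperplane section is normal, linearly normal and Gorenstein. Moreover $\omega_X\cong\cO_X$ and $H^1(\cO_X(k))=0$ for all $k$.
\end{lemma}

\begin{proof}
The curve is projectively normal, so $H^1(\cI_X(k-1))\to H^1(\cI_X(k))$ is onto for all $k$, and all these groups vanish. Hence the coordinate ring of the curve is the quotient of that of $X$ by a linear form. The former ring is Gorenstein, so the latter is too, and $\omega_X\cong\cO_X$ by adjunction. Finally $X$ is smooth along the curve, so its singularities are isolated and it is normal.
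\end{proof}

From now on $X$ is an extension of $C$ and $U\supset C$ is its smooth locus. We have $H^0(\cO_U)=\bC$, and $U$ carries a nowhere vanishing $2$-form $\sigma$.

\begin{prop}\label{forms}
The space of closed regular $1$-forms on $U$ has dimension at most one.
\end{prop}

\begin{proof}
Suppose that $i_\xi\sigma$ and $i_\eta\sigma$ are independent closed forms. The vector fields $\xi,\eta$ extend to derivations of $\cO_X$, by normality. The function $\sigma(\xi,\eta)$ is constant, so Cartan's formula gives $i_{[\xi,\eta]}\sigma=-d(\sigma(\xi,\eta))=0$. Thus $\xi$ and $\eta$ commute.

Since $H^1(\cO_X)=0$, they lift to first order differential operators on $\cO_X(1)$. The commutator of the lifts is $\cO_X$-linear, hence a constant. Taking the trace on $H^0(\cO_X(1))$ shows that this constant is zero. So the lifts have a common eigenvector $s\in H^0(\cO_X(1))$, and after subtracting constants we may assume that they annihilate $s$. This has two consequences.

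First, $\xi$ and $\eta$ preserve the space $\Lambda=s^{-1}H^0(\cO_X(1))$ of affine linear functions on $X\setminus\{s=0\}$. Second, both fields are tangent to the curve $\{s=0\}$, so the constant $\sigma(\xi,\eta)$ is zero. Hence $\eta=\lambda\xi$ for a non-constant rational function $\lambda$, and $[\xi,\eta]=0$ gives $\xi(\lambda)=0$.

For $h\in\Lambda$ we now find in $\Lambda$ the three functions
\[
u=\xi^2h,\qquad \lambda u=\eta\xi h,\qquad \lambda^2u=\eta^2h .
\]
If $u\ne0$ they are independent, and the relation $u\cdot\lambda^2u=(\lambda u)^2$ is a quadric of rank three containing $X$. Its restriction to $\bP^{g-1}$ contradicts (P2).

Therefore $\xi^2\Lambda=0$. This says that the integral curves of $\xi$ are straight lines, so $X$ contains infinitely many lines. A line contained in $U$ has self-intersection $-2$, so only finitely many lines lie in $U$. Hence infinitely many pass through one singular point, and $X$ is a cone, contrary to assumption.
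\end{proof}

\begin{cor}\label{bounds}
A resolution of $X$ has irregularity at most $1$, and $h^2(T_X)\le2$.
\end{cor}

\begin{proof}
Regular $1$-forms on a resolution are closed, which gives the first bound. By Serre duality $H^2(T_X)^\vee=\operatorname{Hom}(T_X,\cO_X)=H^0(\Omega^1_U)$. Exterior differentiation maps this space to $\bC\sigma$, with kernel of dimension at most one.
\end{proof}

\begin{rem}
The same duality shows that $H^2(T_X)\ne0$ whenever the resolution of a surface with canonical sections is irregular, as it is for the surfaces of \cite{Ser}. So the vanishing stated in \cite[Lemma 10.1]{ABS} is not available in the elliptic ruled case. The bound of Corollary \ref{bounds} is enough for our purpose.
\end{rem}

\section{Smoothing}

We recall the structure theorem in codimension three (\cite{BE}; for deformations see \cite[\S9]{Har}). A Gorenstein ideal of height three in a regular local ring is generated by the submaximal Pfaffians of a skew-symmetric matrix of odd size. Every skew-symmetric deformation of the matrix gives a flat deformation of the ideal, and all infinitesimal deformations arise in this way. In particular they are unobstructed.

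Let us call a singular point of a surface \emph{bad} if it is not of type $A_n$ for any $n$.

\begin{lemma}\label{local}
Consider an isolated Gorenstein surface singularity of embedding dimension at most five. The base of its semiuniversal deformation is smooth, and the locus where the fibre has a bad point has codimension at least four.
\end{lemma}

\begin{proof}
Embed the germ in $(\bC^5,0)$. By the structure theorem it equals $\varphi^{-1}(Y)$, where $\varphi$ maps $(\bC^5,0)$ to a space $\Sigma$ of skew-symmetric matrices of odd size, and $Y\subset\Sigma$ is the locus of corank $\ge3$. The variety $Y$ is smooth of codimension $3$ away from the locus $Y'$ of corank $\ge5$, which is empty or of codimension $10$.

Let $P$ be the space of polynomial maps $\bC^5\to\Sigma$ of degree at most $m$. The space $T^1$ of first order deformations is a module of finite length. So for $m\gg0$ the family $(\varphi+\pi)^{-1}(Y)$, $\pi\in P$, induces all of $T^1$. Hence the semiuniversal base is smooth and the classifying map from $(P,0)$ is a submersion. It suffices to bound the codimension in $P$.

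Fix $z\in\bC^5$ near $0$. The map sending $\pi$ to the $2$-jet of $\varphi+\pi$ at $z$ is affine linear and onto. The condition $(\varphi+\pi)(z)\in Y'$ has codimension at least $10$. The condition $(\varphi+\pi)(z)\in Y\setminus Y'$ has codimension $3$, and then the fibre is defined near $z$ by three equations. An isolated hypersurface singularity in three variables whose Hessian has rank $\ge2$ is of type $A_n$. So $z$ can then be bad in only two ways:
\begin{itemize}
\item the $3\times5$ Jacobian matrix has rank $\le1$, which has codimension $3+8$;
\item it has rank $2$, and the resulting hypersurface in three variables has Hessian of rank $\le1$, which has codimension $3+3+3$.
\end{itemize}
Thus the bad pairs $(z,\pi)$ have codimension at least $9$ in $\bC^5\times P$. Their image in $P$ has codimension at least $4$.
\end{proof}

\begin{prop}\label{global}
If all points of $X$ have embedding dimension at most five, then $X$ is a flat limit in $\bP^g$ of smooth K3 surfaces.
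\end{prop}

\begin{proof}
Let $\cN$ be the normal sheaf of $X$. There are exact sequences
\[
0\to T_X\to T_{\bP^g}|_X\to\cN'\to0,\qquad 0\to\cN'\to\cN\to T^1_X\to0,
\]
where $T^1_X$ has finite length $\tau$. The Euler sequence gives $h^1(T_{\bP^g}|_X)\le h^2(\cO_X)=1$. With Corollary \ref{bounds} we get $h^1(\cN')\le3$.

Let $\mathcal H$ be the germ of the Hilbert scheme at $[X]$. Local deformations of $X$ are unobstructed, so $H^1(\cN)$ is an obstruction space for $\mathcal H$. Therefore (see \cite[\S\S6, 11]{Har})
\[
\dim\mathcal H\ \ge\ h^0(\cN)-h^1(\cN)=h^0(\cN')+\tau-h^1(\cN')\ \ge\ h^0(\cN')+\tau-3 .
\]

Let $\Def$ be the product of the semiuniversal bases of the singular points of $X$. By Lemma \ref{local} it is smooth of dimension $\tau$, and bad points occur over a locus $\Delta$ of codimension at least $4$. The central fibre of the classifying map $\mu:\mathcal H\to\Def$ has tangent space $H^0(\cN')$. So $\mu^{-1}(\Delta)$ is empty or satisfies
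\[
\dim\mu^{-1}(\Delta)\le h^0(\cN')+\tau-4<\dim\mathcal H .
\]

Hence $X$ is a limit of surfaces $X'\subset\bP^g$ with at worst $A_n$ singularities. Their hyperplane sections near $C$ are canonical curves. By Lemma \ref{basic}, the minimal resolution of $X'$ is a K3 surface. It is standard that such an $X'$ is a limit of smooth K3 surfaces in $\bP^g$: one deforms the resolution, together with the pull-back of $\cO(1)$, to a surface of Picard number one, and the sections extend because $H^1(\cO_{X'}(1))=0$.
\end{proof}

\section{The embedding dimension and the main theorem}

One statement is still missing.

\begin{prop}\label{embdim}
Every point of $X$ has embedding dimension at most five.
\end{prop}

We first deduce the theorems from it.

\begin{proof}[Proof of Theorems \ref{smoothing} and \ref{main}]
Theorem \ref{smoothing} follows from Propositions \ref{global} and \ref{embdim}. If $\nu$ is not surjective, then $C$ has an extension by (P3) and Theorems \ref{wahl} and \ref{vanishing}. By Theorem \ref{smoothing} this extension is a limit of K3 surfaces.

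Conversely, $\nu$ is not surjective for a smooth curve on a K3 surface \cite{W87,BM}. A smooth hyperplane section of a limit of K3 surfaces is a limit of such curves, and non-surjectivity is a closed condition.
\end{proof}

We turn to Proposition \ref{embdim}. Set
\[
n=\lfloor(g-1)/2\rfloor,\qquad d=g+1-n .
\]
By (P1), $W^1_d$ is irreducible of dimension $g-2n\in\{1,2\}$. A general $A\in W^1_d$ lies outside $W^1_{d-1}+C$. So $|A|$ is a pencil without base points, and $h^0(KA^{-1})=n$.

\begin{lemma}\label{LM}
Suppose that $p\in X$ has embedding dimension $e\ge6$. Then for general $A\in W^1_d$ there is a line bundle on $U$ whose restriction $L$ to $C$ satisfies
\[
h^0(L)\ge2,\qquad h^1(L)\ge2,\qquad h^0(L)+h^1(L)\ge n+2,\qquad H^0(KL^{-1}A^{-1})\ne0 .
\]
\end{lemma}

\begin{proof}
Define a rank two bundle $E$ on $X$, with $\det E=\cO_X(1)$, by
\begin{equation}\label{E}
0\to E^\vee\to H^0(A)\otimes\cO_X\to A\to0 .
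\end{equation}
The dual sequence is $0\to H^0(A)^\vee\otimes\cO_X\to E\to KA^{-1}\to0$. As $H^1(\cO_X)=0$, we get $h^0(E)=n+2$. So there is an $n$-dimensional space $S$ of sections of $E$ vanishing at $p$. Consider the map
\[
\wedge^2S\longrightarrow H^0(X,\mathfrak m_p^2(1)).
\]
Its target has dimension $g-e\le g-6\le2n-4$, while the Grassmannian $G(2,S)\subset\bP(\wedge^2S)$ has dimension $2n-4$. Hence two independent sections of $E$ have zero wedge product.

On $U$ these sections lie in a saturated invertible subsheaf $N\subset E|_U$, and the quotient embeds in $M=N^{-1}(1)$. Thus
\[
h^0(N)\ge2,\qquad h^0(N)+h^0(M)\ge n+2 .
\]
Since $h^0(N)\ge2$ and $H^0(\cO_U)=\bC$, the bundle $M(-C)=N^{-1}$ has no sections. So $H^0(M)$ injects into $H^0(M|_C)$.

Let $a_0,a_1$ be a basis of $H^0(A)$. By \eqref{E}, the non-zero map $M^{-1}\to E^\vee|_U$ is a pair of sections $m_0,m_1$ of $M$ with $m_0a_0+m_1a_1=0$ on $C$. As $|A|$ has no base points,
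\[
(m_0,m_1)|_C=(\delta a_1,-\delta a_0),\qquad 0\ne\delta\in H^0(M|_C\otimes A^{-1}).
\]
In particular $h^0(M)\ge2$, so by the same argument $H^0(N)$ injects into $H^0(N|_C)$. Now take $L=N|_C$, for which $KL^{-1}=M|_C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embdim}]
Suppose that some point has embedding dimension $\ge6$. Line bundles on $U$ extend to a resolution of $X$. By Corollary \ref{bounds}, their restrictions to $C$ fill countably many cosets of an abelian subvariety $T\subset\Pic^0(C)$ of dimension $\le1$. Each coset meets each Brill--Noether locus in a finite set or is contained in it.

The bundles $L$ of Lemma \ref{LM} are therefore covered by countably many sets $Z$, each a point or a coset of $T$, such that
\[
Z\subset W^{a-1}_{g-1+a-b}\qquad\text{for some }a,b\ge2\text{ with }a+b\ge n+2 .
\]
This Brill--Noether locus has dimension $g-ab$, so $ab\le g$. For fixed $Z$, the condition
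\begin{equation}\label{star}
KL^{-1}A^{-1}\text{ is effective for some }L\in Z
\end{equation}
is closed in $A$. Since $W^1_d$ is irreducible, there is a single $Z$ for which \eqref{star} holds for \emph{all} $A\in W^1_d$. We rule out each possibility for $(a,b)$.

\smallskip
\emph{The case $a=2$.} The members of $Z$ have degree $g+1-b\le d$. Pick $L'\in Z$, and apply \eqref{star} to $A=L'(D)$ with $D$ effective of the appropriate degree. We find $L\in Z$ with $K(LL')^{-1}$ effective. As $T$ is divisible, $LL'=(L'')^2$ for some $L''\in Z$. This contradicts (P2).

\smallskip
\emph{The case $b=2$.} Now $\deg KL^{-1}=g+1-a\le d$, so \eqref{star} says that $A=KL^{-1}$. Hence $T$ is an elliptic curve and $W^1_d$ is one of its cosets. Then $W^1_d$ is disjoint from some non-zero effective divisor pulled back from $\Pic^d(C)/T$. This is impossible, because its class is a positive multiple of $\theta^{g-1}$.

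\smallskip
\emph{The case $a,b\ge3$.} We have
\[
3(n-1)\le3(a+b-3)\le ab\le g\le2n+2 .
\]
Since $g\ge12$, this forces $g=12$, $d=8$ and $\{a,b\}=\{3,4\}$. Then $g-ab=0$, so $Z$ is a single bundle $L$, and $\deg KL^{-1}\le12$. By (P1) there exists $A_0\in W^1_7$. Applying \eqref{star} to $A_0(x)$ for every $x\in C$ gives $h^0(KL^{-1}A_0^{-1})\ge2$. So $C$ has a pencil of degree at most $5$, which contradicts (P1).
\end{proof}

\end{document}
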